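\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Xv}{\mathsf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pe}{P_{\mathrm{e}}}

\title{A Short Proof of the Achievability Bound for\\ Group Testing with Model-Based Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In group testing with a model-based prior, the defective set belongs to a known family of $k$-sets. The main theorem of Lau, Scarlett, and Sun (2022) bounds the number $t$ of Bernoulli tests that suffice for approximate recovery, in terms of how many members of the family lie at each distance from one another. We give a self-contained one-page proof, based on a fractional moment of a random variable with three values. It uses no change of measure, concentration theorem, or theory of error exponents. It covers the original threshold decoder, and also shows that any member of the family consistent with the outcomes is a good estimate. The printed theorem needs two corrections: one must assume $t/k\to\infty$, and the decoder must break ties. We prove that neither can be omitted.
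\end{abstract}

\section{Introduction}

Group testing, which goes back to Dorfman \cite{Dor43}, locates a few defective items in a large population by testing pools of items; see \cite{AJS} for a survey. Fewer tests are needed when only certain defective sets can occur. Lau, Scarlett, and Sun quantified this saving in a general achievability theorem \cite[Thm.~II.1]{LSS22}, from which all of their upper bounds on the number of tests are derived. The purpose of this paper is to give a simpler proof of that theorem.

We first fix the notation, and then compare the available proofs.

\subsection{Problem Setup}

\subsubsection{Observation Model and Test Design}
There are $n$ items, of which a set $S$ of size $k$ is defective. The test matrix $\Xv\in\{0,1\}^{t\times n}$ is independent of $S$ and has i.i.d.\ Bernoulli$(p)$ entries, where $p=\nu/k<1$ for a constant $\nu>0$. For $B\subseteq[n]$, let $\Xv_B$ denote the columns indexed by $B$, and let $\Yv(B)\in\{0,1\}^t$ be their entrywise OR. The decoder sees $\Xv$ and $\Yv=\Yv(S)$. A set $S'$ is \emph{consistent} if $\Yv(S')=\Yv$.

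\subsubsection{Prior and Recovery Criterion}
The set $S$ is uniform on a known family $\Sc$ of $k$-subsets of $[n]$. Write $d(S,S')=\max\{|S\setminus S'|,|S'\setminus S|\}$ and $\dmax=\lfloor\alpha^*k\rfloor$, with $\alpha^*\in(0,1)$ fixed. An error occurs unless the decoder returns a set $\Shat$ with $d(S,\Shat)\le\dmax$, and $\pe$ denotes its probability.

Logarithms are natural, $\ln0=-\infty$, and $h(x)=-x\ln x-(1-x)\ln(1-x)$. The bounds involve
\begin{equation}
N_\tau=\max_{S\in\Sc}\big|\{S'\in\Sc: d(S,S')=\tau\}\big|,
\qquad
I(\alpha)=e^{-(1-\alpha)\nu}\,h(e^{-\alpha\nu}).
\end{equation}

\subsubsection{Decoders}
The \emph{consistency decoder} returns an arbitrary consistent member of $\Sc$.

The \emph{threshold decoder} of \cite{LSS22} takes the following form in the noiseless model. For $S'\in\Sc$ and $A\subseteq S'$, put $\tau=k-|A|$. Let $P(\,\cdot\,|\Xv_A)$ be the law of the OR of $\Xv_A$ and $\tau$ fresh Bernoulli$(p)$ columns. The information density $\imath(S',A)$ equals $-\ln P(\Yv|\Xv_A)$ if $S'$ is consistent, and $-\infty$ otherwise. The set $S'$ \emph{passes} if
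\begin{equation}\label{eq:thr}
\imath(S',A)\ge\ln\frac{kN_\tau}{\delta}
\qquad\text{for all $A\subseteq S'$ with $\tau>\dmax$},
\end{equation}
where conditions with $N_\tau=0$ are void. The decoder returns an arbitrary passing set if there is one (see Section~\ref{sec:ties} regarding ties). In \cite{LSS22}, the parameter $\delta$ tends to zero sufficiently slowly. We allow any $\delta\in(0,1]$ with $\ln\frac1\delta=o(k)$.

\subsection{Related Work}

\subsubsection{Information density methods}
For $k=\Theta(n^\theta)$ with $\theta\in(0,1)$, and $\nu\le1$, \cite[Thm.~II.1]{LSS22} states that the threshold decoder has $\pe\to0$ when $t\ge(1+o(1))\,t^*$, where
\begin{equation}\label{eq:tstar}
t^*=\max_{\alpha\in[\alpha^*,1]}\frac{\ln N_{\lceil\alpha k\rceil}+2\ln k}{I(\alpha)}.
\end{equation}
The proof adapts the work of Scarlett and Cevher \cite{SC16,SC17} on the family of all $k$-sets. It imports from there a change-of-measure bound for threshold decoding, a Bernstein-type inequality for information densities, an estimate for the sum of the resulting tails, and the asymptotics of a conditional mutual information. We know of no other proof for general $\Sc$.

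\subsubsection{Error exponent methods}
The closest work in method is that of Atia and Saligrama \cite{AS12}. They analyze maximum-likelihood decoding by grouping the wrong sets according to their intersection with $S$ and applying Gallager's bound \cite{Gal65}. To let $k$ grow, they estimate the second derivative of the error exponent, and their bounds lose polylogarithmic factors in $k$. Aksoylar, Atia, and Saligrama \cite{AAS17} remove these factors through an equicontinuity argument. They also point out that a structured family changes only the numerator in bounds of this type.

We borrow the grouping from \cite{AS12} and the inequality $\min\{1,x\}\le x^\rho$ from \cite{Gal65}. The quadratic estimate \eqref{eq:quad} below is the usual device for lower tails of nonnegative sums; see Maurer \cite{Mau03}.

\subsubsection{Consistent sets and first moments}
For the family of all $k$-sets and $(1-p)^k=\frac12$, Iliopoulos and Zadik \cite{IZ21} showed that even nearly consistent sets are close to $S$ once $t\ge(1+\epsilon)k\log_2\frac nk$. For general $\Sc$, the obvious short argument is to bound the expected number of distant consistent sets, but this does not give \eqref{eq:tstar}. It replaces $I(\alpha)$ by $-\ln\big(1-2e^{-\nu}(1-e^{-\alpha\nu})\big)$. At $\nu=\ln2$ and $\alpha=\frac12$, for instance, this is $0.5$ bits, whereas $I(\alpha)$ is about $0.617$ bits.

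\subsection{Contributions}
\begin{itemize}
\item \emph{A short proof (Appendix~\ref{app:main}).} Once the defective columns are revealed, the probability that a wrong set is consistent is exactly a product of i.i.d.\ three-valued factors. We estimate one moment of this product. That estimate controls both the acceptance of wrong sets and the rejection of the true set, and its remainder is independent of $n$, $k$, $\tau$, and $p$. It thus replaces the change-of-measure and concentration steps behind \cite{LSS22}, as well as the likelihood comparisons and the regularity analysis in \cite{AS12,AAS17}. No outside result is invoked.
\item \emph{The range of validity (Appendix~\ref{app:counter}).} We show that the statement in \cite{LSS22} is false without the hypothesis $t/k\to\infty$, or if ties count as errors. These examples play no part in the main proof.
\end{itemize}

\section{Theoretical Bounds for Model-Based Priors}

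\subsection{General Achievability Bound}

\begin{theorem}\label{thm:main}
Fix $\nu>0$ and $\alpha^*\in(0,1)$. Suppose that $k\to\infty$ and $t/k\to\infty$, and let $\Sc$ be any nonempty family of $k$-subsets of $[n]$. Then $\pe\to0$ for both the threshold decoder and the consistency decoder, provided that
\begin{equation}\label{eq:main}
t\ge(1+o(1))\max_{\alpha\in[\alpha^*,1]}
\frac{\ln N_{\lceil\alpha k\rceil}}{e^{-(1-\alpha)\nu}\,h(e^{-\alpha\nu})}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The proof specifies the $o(1)$ term, so any fixed positive constant can also be used in its place. Compared with \cite{LSS22}, the term $2\ln k$ and the assumptions $k=\Theta(n^\theta)$ and $\nu\le1$ are dropped. Moreover, the error probability is exponentially small in $k$ for each individual $S\in\Sc$.

The companion converse \cite[Thm.~II.2]{LSS22} is the standard counting bound and needs no simplification. A decoder has at most $2^t$ possible outputs for a given design. If each is within distance $\dmax$ of at most $\widetilde N$ members of $\Sc$, then $1-\pe\le2^t\widetilde N/|\Sc|$.

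\subsection{Necessity of the Growth Condition}

The hypothesis $t/k\to\infty$ is absent from the statement in \cite{LSS22}, although the proof there uses a lemma that assumes $t=\Omega(k)$. The following shows that no constant multiple of $k$ is enough, whichever decoder is used.

\begin{proposition}\label{prop:growth}
Let $k=\Theta(n^\theta)$ with $\theta\in(0,1)$, and fix $\nu\in(0,1]$ and $C>0$. There exist $\alpha^*\in(0,1)$ and families $\Sc$ such that $t^*\le3k/\nu$ for all large $n$, and yet every decoder has $\pe\ge\frac18e^{-C\nu}-o(1)$ whenever $t\le Ck$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

Without the hypothesis, therefore, \eqref{eq:tstar} can be too small by an arbitrarily large constant factor. The hypothesis holds in the cardinality-bounded, block, and imbalanced examples of \cite{LSS22} with their parameters fixed, since these use at least a constant times $k\ln n$ tests.

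\subsection{Necessity of Breaking Ties}\label{sec:ties}

As described in \cite{LSS22}, the threshold decoder declares an error when more than one set passes. Since $S$ itself passes with high probability, this convention in effect demands exact recovery, which \eqref{eq:tstar} does not provide.

\begin{proposition}\label{prop:ties}
Fix $\nu>0$ and $\alpha^*\in(0,1)$. Let $\Sc$ contain all $k$-sets, where $k=\Theta(n^\theta)$ and $\theta<1$ is sufficiently close to $1$. There is a choice of $t\ge(2-o(1))\,t^*$ with $t/k\to\infty$ for which at least two sets pass with probability $1-o(1)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

\appendices

\section{Proof of Theorem~\ref{thm:main} (General Achievability Bound)}\label{app:main}

\subsection{Non-asymptotic bound}

Write $I_\tau=(1-p)^{k-\tau}\,h\big((1-p)^\tau\big)$.

\begin{lemma}\label{lem:finite}
Let $\rho\in(0,1]$, and suppose that $\ln N_\tau\le t(I_\tau-2\rho)$ for all $\dmax<\tau\le k$. Then, for every fixed $S\in\Sc$, the consistency decoder errs with probability at most $2^ke^{-\rho^2t}$. The threshold decoder errs with probability at most $\frac k\delta\,2^ke^{-\rho^2t}$.
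\end{lemma}

\begin{proof}
Fix $A\subseteq S$ such that $\tau=k-|A|>\dmax$ and $N_\tau\ge1$. Call $S'\in\Sc$ an \emph{$A$-rival} if $S'\cap S=A$. There are at most $N_\tau$ of these, and every member of $\Sc$ at distance more than $\dmax$ from $S$ is a rival for one such $A$. Put $w=(1-p)^{k-\tau}$ and $r=(1-p)^\tau$, so that $I_\tau=w\,h(r)$.

Reveal $\Xv_S$. For an $A$-rival $S'$, the $\tau$ columns of $S'\setminus A$ remain fresh. Hence $S'$ gives the same outcome as $S$ in test $i$ with the following conditional probability $W_i$, independently over the tests:
\begin{center}
\begin{tabular}{l|c|c}
Test $i$ contains & Probability of this case & $W_i$\\ \hline
an item of $A$ & $1-w$ & $1$\\
no item of $S$ & $wr$ & $r$\\
an item of $S$, but none of $A$ & $w(1-r)$ & $1-r$
\end{tabular}
\end{center}
So each $A$-rival is consistent with conditional probability $Q=W_1\cdots W_t$. As functions of the rows of $\Xv_S$, the $W_i$ are i.i.d.

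For $x=e^{-y}\in(0,1]$ we have $xy^2\le4/e^2<1$, and therefore
\begin{equation}\label{eq:quad}
x^{1+\rho}=xe^{-\rho y}\le x\Big(1-\rho y+\frac{\rho^2y^2}{2}\Big)\le x+\rho\,x\ln x+\frac{\rho^2}{2}.
\end{equation}
Taking $x=r$ and $x=1-r$ gives
\[
\E[W_i^\rho]=1-w+w\big(r^{1+\rho}+(1-r)^{1+\rho}\big)\le1-\rho I_\tau+\rho^2\le e^{-\rho I_\tau+\rho^2}.
\]
By independence and the hypothesis on $N_\tau$,
\begin{equation}\label{eq:moment}
\E\big[(N_\tau Q)^\rho\big]\le\exp\big(\rho\ln N_\tau-\rho tI_\tau+\rho^2t\big)\le e^{-\rho^2t}.
\end{equation}

\emph{Consistency decoder.} Given $\Xv_S$, some $A$-rival is consistent with probability at most $\min\{1,N_\tau Q\}\le(N_\tau Q)^\rho$. Take expectations using \eqref{eq:moment}, and sum over the at most $2^k$ choices of $A$.

\emph{Threshold decoder.} By definition, $Q=P(\Yv|\Xv_A)$. Thus $S$ violates \eqref{eq:thr} at $A$ exactly when $\frac k\delta N_\tau Q>1$. An $A$-rival can pass only if it is consistent. An error therefore requires that, for some $A$, either $\frac k\delta N_\tau Q>1$ or an $A$-rival is consistent. For each $A$, this event has conditional probability at most $\min\{1,\frac k\delta N_\tau Q\}\le\frac k\delta(N_\tau Q)^\rho$ given $\Xv_S$. Take expectations and sum as before.
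\end{proof}

\subsection{Asymptotic number of tests}

As $k\to\infty$, we have $(1-p)^{\alpha k}\to e^{-\alpha\nu}$ uniformly in $\alpha\in[0,1]$. Since $h$ is uniformly continuous, $\eta=\max_\tau|I_\tau-I(\tau/k)|$ tends to zero. Set
\begin{equation}\label{eq:params}
c=\min_{\alpha\in[\alpha^*,1]}I(\alpha)>0,\qquad
\rho=\sqrt{k/t}\to0,\qquad
\epsilon=\frac{\eta+2\rho}{c}\to0,
\end{equation}
and take the factor $1+o(1)$ in \eqref{eq:main} to be $1/(1-\epsilon)$. For $\dmax<\tau\le k$ we have $\tau/k\in[\alpha^*,1]$, so \eqref{eq:main} gives
\[
\ln N_\tau\le(1-\epsilon)\,t\,I(\tau/k)\le t\big(I(\tau/k)-\eta-2\rho\big)\le t(I_\tau-2\rho).
\]
Lemma~\ref{lem:finite} now yields $\pe\le\frac k\delta(2/e)^k\to0$ for both decoders. \qed

\section{Proofs of Propositions~\ref{prop:growth} and~\ref{prop:ties} (Necessity of the Corrections)}\label{app:counter}

Both examples exchange items that appear in no test. Exchanging items that do not affect the outcomes is a standard device in lower bounds; see, e.g., \cite{CGHL20}.

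\subsection{Growth condition}

Put $u=e^{-C\nu}$, and choose $\beta\in(0,1)$ small enough that
\[
\kappa:=e\Big(1+\frac{1+8/u}{\ln(1/\beta)}\Big)<3.
\]
Let $m=\lfloor\beta k\rfloor$ and $\alpha^*=u\beta/8$, and let $\Sc$ consist of all $k$-subsets of $[k+m]$.

\emph{Upper bound on $t^*$.} Here $N_\tau=\binom k\tau\binom m\tau$, so only $\alpha\in[\alpha^*,\beta]$ contributes to \eqref{eq:tstar}. For such $\alpha$, the bounds $N_\tau\le(ek/\tau)^\tau2^m$ and $m\le8\alpha k/u$ give
\[
\ln N_{\lceil\alpha k\rceil}\le\alpha k\Big(\ln\frac1\alpha+1+\frac8u\Big)+O(1).
\]
Keeping one of the two terms of $h$ and using $\nu\le1$, we also have
\[
I(\alpha)\ge e^{-\nu}(e^{\alpha\nu}-1)\ln\frac1{1-e^{-\alpha\nu}}\ge\frac{\alpha\nu}{e}\ln\frac1\alpha.
\]
Hence $t^*\le\kappa k/\nu+O(\ln k)\le3k/\nu$ for large $n$.

\emph{Lower bound on $\pe$.} Let $U$ be the set of items of $[k+m]$ that appear in no test. Since $t\le Ck$, we have $\E|U|\ge(u-o(1))(k+m)$. Let $\pi$ shift the elements of $U$ cyclically in increasing order and fix all other items, and put $S'=\pi(S)$. Given $\Xv$, the set $S'$ is uniform on $\Sc$, and $\Yv(S')=\Yv(S)$. The decoder's output is therefore wrong for $S'$ with the same probability $\pe$ as for $S$.

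The distance $d(S,S')$ counts the items $j\in S$ with $\pi(j)\notin S$. At least $|U|-1$ items are moved by $\pi$, and each of them is counted with conditional probability
\[
\frac{km}{(k+m)(k+m-1)}\ge\frac{m}{2(k+m)}.
\]
Thus $\E[d(S,S')]\ge(u/2-o(1))\,m$. On the other hand, $d(S,S')\le m$ always, and $d(S,S')\le2\dmax$ if the output is correct for both sets. It follows that
\[
(u/2-o(1))\,m\le2\dmax+2m\pe=\big(u/4+o(1)+2\pe\big)\,m,
\]
and so $\pe\ge u/8-o(1)$. \qed

\subsection{Ties}

With $c$ as in \eqref{eq:params}, take $t=\lceil\frac2c\,k\ln\frac nk\rceil$. Then $t/k\to\infty$, and $t\ge(2-o(1))\,t^*$ because $N_\tau\le(en/k)^k$. The event bounded in Appendix~\ref{app:main} includes the event that $S$ fails \eqref{eq:thr}, so $S$ passes with probability $1-o(1)$.

Items are untested independently, each with probability
\[
(1-\nu/k)^t=n^{-2\nu(1-\theta)/c+o(1)}.
\]
This is $\omega(1/k)$ when $\theta$ is close enough to $1$. With probability $1-o(1)$, both $S$ and its complement then contain an untested item. Exchanging these two items replaces one zero column of $\Xv_S$ by another, and so leaves all information densities unchanged. The resulting set also passes. \qed

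\end{document}
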